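\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\operatorname{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sH}{\mathsf H}
\newcommand{\sL}{\mathsf L}
\newcommand{\sO}{\mathsf O}
\newcommand{\sJ}{\mathsf J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{The Value of Every Lookahead Window\\ in the Overloaded Loss Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
I study admission control in an overloaded loss network of scale $N$ whose controller sees $W$ hours into the future. \cite{Bray2026} showed that, with one resource and two customer classes, a lookahead of order $\log(N)/N$ bounds the cost relative to the fluid approximation. I compute this cost up to an additive constant, for every $W\in[0,\infty]$ and every network with a nondegenerate fluid program. The formula gives the exact lookahead threshold for bounded cost, including its $\sqrt{\log N\log\log N}/N$ correction, and it gives the value of every shorter window. In the two-class model I also find the cost up to $o(1)$ whenever it is bounded. In particular, the gap between the fluid and offline values converges to an explicit constant.
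\end{abstract}

\section{Introduction}

\cite{Bray2026} asked how far ahead the controller of an overloaded loss system needs to see. In his model, $N$ servers face premium customers ($H$) and discount customers ($L$), who arrive at rates $N\lambda_H$ and $N\lambda_L$ and depart at rate $\mu$ each. The servers can handle the first stream but not both. With no view of the future, the best policy trails the fluid approximation by $\Theta(\log N)$ per hour \citep{Xie2025}. Bray proved that this cost falls to $O(1)$ if the controller sees $c\log(N)/N$ hours ahead, for an explicit large constant $c$. A later version of his preprint states in its title that the required lookahead is $\Theta(\log(N)/N)$, so I credit both halves of that order of magnitude to him. (I have seen the text of the first version only, and my comparisons refer to it.)

An order of magnitude leaves several questions open. How long must the window actually be? What does a shorter one buy? How large is the bounded cost? And what happens in the networks of \citeauthor{Xie2025}, where a customer may need several resources at once?

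One observation drives the answers. Lookahead does not remove the need for a logarithmic safety reserve. It moves the reserve to the far end of the window. The capacity that frees up during the window counts toward the reserve, and only the remainder has to sit idle now. I show that the expected remainder, priced at the fluid shadow prices, equals the optimal cost up to $O(1)$. In the two-class model the threshold is therefore
\[
W\sim\frac{1}{(\mu-\lambda_H)\log(\mu/\lambda_H)}\cdot\frac{\log N}{N}.
\]
For example, when $\lambda_H=1$ and $\lambda_L=\mu=2$, the coefficient is $1/\log 2\approx1.44$, whereas Bray's sufficient condition has $c=5400$. In the same example, the optimal offline policy loses the revenue of $5/2$ servers in the limit.

The study of queues with future information goes back to \cite{Spencer2014}. For a single-server queue, they found the limiting offline delay and showed that a logarithmic window attains it. \cite{Xu2015} showed that such a window is necessary. Logarithmic reserves in a single loss system without lookahead are classical \citep[see][]{Key1990,Hunt1997}, and I claim no novelty for that case. My policy combines two earlier ideas. From \cite{Bray2026} it takes the test that projects idleness forward as if all discount customers were refused. From \cite{Xie2025} it takes the use of the optimal basis to correct the target head counts of discount customers. To these I add a reserve at the end of the window and matching lower bounds. The offline lower bound uses a weighted union bound of the kind familiar from coding theory.

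\section{Model}

Resource $j$ has $Nq_j$ units, where $q_j$ is a positive integer. Type-$i$ jobs arrive as a Poisson process of rate $N\lambda_i>0$. An accepted type-$i$ job pays $r_i>0$ and holds one unit of each resource $j$ with $A_{ji}=1$, where $A$ is a zero--one matrix with no zero column. A rejected job is lost. As in \cite{Bray2026}, the $k$th \emph{accepted} type-$i$ job lasts $S_i(k)/\mu_i$ hours, where the $S_i(k)$ are Exp(1) variables. All primitives are independent, and the system starts empty. The reward $\cR^N_\pi$ of policy $\pi$ is the lower limit, as the horizon grows, of its expected revenue per hour.

A policy with lookahead $W$ may base its time-$t$ decision on the past, on private randomization, and on
\begin{enumerate}
\item[(i)] the arrivals up to time $t+W$,
\item[(ii)] the completions, up to time $t+W$, of the jobs already begun, and
\item[(iii)] the truncated durations $\min\{S_i(k)/\mu_i,W\}$, for all $i$ and $k$.
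\end{enumerate}
This includes everything that could resolve within $W$ hours. My lower bounds allow all of it, while my policy uses only (i) and (ii), so the results also hold for any information structure in between. Let $\cR^N_W$ be the supremum of $\cR^N_\pi$ over these policies. The cases $W=0$ and $W=\infty$ are the online and offline problems. The fluid reward is
\[
\cR^N_{\rm fluid}=N\max\Big\{\sum_i r_i\mu_ix_i:\ Ax\le q,\ 0\le x_i\le\lambda_i/\mu_i\Big\},
\]
and the \emph{cost} of lookahead $W$ is $\cC^N_W=\cR^N_{\rm fluid}-\cR^N_W$. In Bray's terminology, $\cC^N_{\rm vol}=\cC^N_\infty$ is the cost of variability and $\cC^N_{\rm long}=\cC^N_W-\cC^N_\infty$ is the cost of long-run uncertainty.

I assume that the linear program has a unique, nondegenerate solution $x^*$, with resource prices $\alpha$. Explicitly, the types split into three sets:
\begin{align*}
\sH&:\ x_i^*=\lambda_i/\mu_i\ \text{ and }\ r_i\mu_i>(A^\top\alpha)_i,\\
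\sL&:\ 0<x_i^*<\lambda_i/\mu_i\ \text{ and }\ r_i\mu_i=(A^\top\alpha)_i,\\
\sO&:\ x_i^*=0\ \text{ and }\ r_i\mu_i<(A^\top\alpha)_i.
\end{align*}
Each resource is either \emph{binding}, with $\alpha_j>0$ and $(Ax^*)_j=q_j$, or \emph{slack}, with $\alpha_j=0$ and $(Ax^*)_j<q_j$. The set $\sJ$ of binding resources is nonempty, and the $\sJ\times\sL$ submatrix $B$ of $A$ is square and invertible. Bray's \emph{two-class model} has one resource with $q=1$, a common service rate $\mu$, rewards $r_H>r_L$, and $\lambda_H<\mu<\lambda_H+\lambda_L$. In it, $\alpha=r_L\mu$ and $B=1$.

From now on I measure time in \emph{ticks} of $1/N$ hours, so the window lasts $T=NW$ ticks. Let $\cA_i$ count type-$i$ arrivals, which have rate $\lambda_i$ per tick, and let $U_i$ count type-$i$ acceptances. Write $\cA_i(s,t]=\cA_i(t)-\cA_i(s)$, and likewise for other processes. Let $X_i$ be the number of type-$i$ jobs in service and $Y_j=Nq_j-(AX)_j$ the number of idle units. A \emph{mistake} is the rejection of an $\sH$ job or the acceptance of an $\sO$ job. Let $E_i$ count type-$i$ mistakes, and put $\delta_i=|r_i-(A^\top\alpha)_i/\mu_i|$.

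\begin{lemma}[Cost identity]\label{l:cost}
Every policy, including every offline policy, satisfies
\[
\cR^N_{\rm fluid}-\cR^N_\pi=\limsup_{t\to\infty}\frac1t\E\Big(\sum_{j\in\sJ}\alpha_j\int_0^tY_j(s)\,ds+N\sum_{i\in\sH\cup\sO}\delta_iE_i(t)\Big).
\]
\end{lemma}

Given $N$ and $\pi$, fix a sequence of horizons that attains this upper limit. Pass to a subsequence along which the countably many averages used below converge. Write $\av f$ for the limit of $t^{-1}\int_0^t\E f(s)\,ds$, and call the limit of $\E P(t)/t$ the \emph{rate} of a counting process $P$. Neither limit is affected by a time shift. If $\beta_i$ is the rate of $E_i$, then the cost of $\pi$ is $\sum_j\alpha_j\av{Y_j}+N\sum_i\delta_i\beta_i$. Put $\beta=\sum_i\beta_i$.

\section{Results}

In the fluid solution, binding resource $j$ is released at rate $u_j$ per tick and claimed by $\sH$ jobs at rate $h_j$, where
\[
u_j=\sum_iA_{ji}\mu_ix_i^*,\qquad h_j=\sum_{i\in\sH}A_{ji}\lambda_i,\qquad \rho_j=h_j/u_j.
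\]
We have $\rho_j<1$ because $B$ has no zero row. Let $G_j$ be a random walk from $0$ that steps up at rate $u_j$ and down at rate $h_j$. Define the \emph{reserve}, the \emph{expected shortfall}, and the shortfall probability by
\[
K_j=\Big\lceil\frac{\log N}{\log(1/\rho_j)}\Big\rceil,\qquad \Lambda_j(T)=\E\big(K_j-G_j(T)\big)^+,\qquad p_j(T)=\Pr\big(G_j(T)<K_j\big).
\]
Set $K_j=0$ if $h_j=0$, and set $\Lambda_j(\infty)=p_j(\infty)=0$.

\begin{thm}[Cost of every lookahead]\label{t:main}
The cost equals the priced shortfall, up to a constant:
\[
\sup_{W\in[0,\infty]}\Big|\,\cC^N_W-\sum_{j\in\sJ}\alpha_j\Lambda_j(NW)\Big|=O(1)\quad\text{as }N\to\infty.
\]
\end{thm}

Let $\sJ_+=\{j\in\sJ:h_j>0\}$. If this set is empty, then the cost is bounded even without lookahead, and I put $\theta^*=0$. The next two corollaries suppose that it is nonempty, and put
\[
\theta^*=\max_{j\in\sJ_+}\frac1{(u_j-h_j)\log(u_j/h_j)}.
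\]

\begin{corollary}[Sharp threshold]\label{c:first}
If $W=\theta\log(N)/N$ for a fixed $\theta\ge0$, then
\[
\frac{\cC_W^N}{\log N}\to\sum_{j\in\sJ_+}\alpha_j\Big(\frac1{\log(u_j/h_j)}-\theta(u_j-h_j)\Big)^+.
\]
The cost is $\Theta(\log N)$ if $\theta<\theta^*$, it is $\Theta(\sqrt{\log N})$ if $\theta=\theta^*$, and it is $O(1)$ if $\theta>\theta^*$.
\end{corollary}

To resolve the transition, define for $j\in\sJ_+$ and real $y$
\[
T_j(y)=\frac{K_j}{u_j-h_j}+\sqrt{\frac{u_j+h_j}{(u_j-h_j)^3}\,K_j\big(\log K_j-2\log\log K_j+2y\big)}.
\]

\begin{corollary}[Exact condition for bounded cost]\label{c:second}
The sequence $\cC^N_{W_N}$ is bounded if and only if, for some fixed $y$, we have $NW_N\ge\max_{j\in\sJ_+}T_j(y)$ for all large $N$.
\end{corollary}

In the two-class model I can also identify the constant. Drop the subscript $j$, so that $u=\mu$ and $h=\lambda_H$, and define
\[
\gamma=\frac{\mu}{\lambda_H+\lambda_L-\mu}+\frac{\lambda_H}{\mu-\lambda_H}-\frac{\lambda_H}{\lambda_L}.
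\]

\begin{thm}[Exact two-class cost]\label{t:two}
In the two-class model, every sequence $W_N\in[0,\infty]$ with $p(NW_N)\to0$ satisfies
\[
\cC^N_{W_N}=r_L\mu\big(\gamma+\Lambda(NW_N)\big)+o(1).
\]
In particular, $\cC^N_{\rm vol}\to r_L\mu\gamma$.
\end{thm}

\begin{corollary}[Uniform equivalence]\label{c:third}
In the two-class model, the ratio of $\cC^N_W$ to $r_L\mu(\gamma+\Lambda(NW))$ tends to one uniformly over $W\in[0,\infty]$. If $NW=T(y)$ for a fixed $y$, then
\[
\cC^N_{\rm long}\to r_L\mu\sqrt{\frac{\mu+\lambda_H}{2\pi(\mu-\lambda_H)}}\;e^{-y}.
\]
If $W\ge\theta\log(N)/N$ for a fixed $\theta>\theta^*$, then $\cC^N_{\rm long}\to0$.
\end{corollary}

The constant $\gamma$ has a simple meaning. Let $Q$ and $M$ be independent, with
\begin{equation}\label{e:QM}
\Pr(Q\ge n)=\Big(\frac{\mu}{\lambda_H+\lambda_L}\Big)^n\quad\text{and}\quad\Pr(M\ge n)=\Big(\frac{\lambda_H}{\mu}\Big)^n.
\end{equation}
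Summing tail probabilities gives $\gamma=\E\max\{Q,M\}$. Here $Q$ counts the servers that are idle because too few customers arrived recently, and $M$ counts the servers needed for the coming premium customers. One idle server can serve both purposes, so the optimal controller pays for the maximum and not the sum.

Most of the analysis concerns windows with $T\le\bar T=(2\theta^*+1)\log N$. A Chernoff bound shows that longer windows have no appreciable shortfall:
\begin{equation}\label{e:long}
\sup_{T\ge\bar T}\big(\Lambda_j(T)+p_j(T)\big)\to0.
\end{equation}
Below, $C$ and $c$ denote positive constants that may change from line to line. They and the $O(\cdot)$ and $o(\cdot)$ terms are uniform over $T\le\bar T$ and over the policies considered. A quantity is \emph{negligible} if it is $O(N^{-a})$ for every $a$.

\section{Bounding Cost from Below}

\subsection{System Dynamics}\label{s:dyn}

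Fix a policy with $T\le\bar T$. Call a job \emph{short} if it lasts at most $T$ ticks, and \emph{long} otherwise. Let $\hat X_i(t)$ be the number of type-$i$ jobs begun by time $t$ that will still be in service at $t+T$. For $t\le v\le t+T$, define the \emph{forecast}
\begin{align*}
F_j(t,v)=Nq_j&-\#\{\text{jobs using $j$, begun by $t$, in service at $v$}\}\\
&-\#\{\text{$\sH$ jobs using $j$ that arrive in }(t,v]\}.
\end{align*}
Thus $F_j(t,t)=Y_j(t)$. The key process is the forecast at the end of the window, $Z_j(t)=F_j(t,t+T)$.

Given the controller's information, the jobs counted by $\hat X_i(t)$ have independent exponential lifetimes beyond $t+T$. So in the controller's filtration, $Z_j$ moves by unit steps of four kinds:
\begin{itemize}
\item up, with intensity $\sum_iA_{ji}\mu_i\hat X_i/N$, when a completion enters the window;
\item down, with intensity $h_j$, when an $\sH$ arrival enters the window;
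\item down, when a long job that uses $j$ and is not in $\sH$ is accepted; and
\item up, when an $\sH$ job that uses $j$ is rejected or is short.
\end{itemize}
I call the rejection of an $\sH$ job, or the acceptance of a short one, a \emph{reprieve}.

\begin{lemma}[Poisson embedding]\label{l:embed}
On an enlarged probability space there are unit-rate Poisson measures $\cN_i$ on $\mathbb R\times\mathbb R_+$, independent of each other and of the arrivals, with the following properties. A long type-$i$ job completes at time $t+T$ exactly when $\cN_i$ has a point $(t+T,z)$ with $z\le\mu_i\hat X_i(t-)/N$. The points after time $t+T$ are independent of the controller's time-$t$ history.
\end{lemma}

Extend the arrival processes to negative times. Let $P_i$ count the points of $\cN_i$ below height $\mu_ix_i^*$, and realize the walk $G_j$ as
\[
G_j(s,t]=\sum_iA_{ji}P_i(s,t]-\sum_{i\in\sH}A_{ji}\cA_i(s,t].
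\]
Put $\Delta_j(t)=G_j(t,t+T]$, which has the law of $G_j(T)$ under every policy.

Let $V$ count the \emph{irregularities}. These are the mistakes, the completions of short jobs, and the points $(t+T,z)$ of $\cN_i$ with $z$ between $\mu_ix_i^*$ and $\mu_i\hat X_i(t-)/N$. Counting events shows that, for $0\le s\le t\le v\le t+T$,
\begin{align}
\Big|Y_j(t)-Y_j(s)-G_j(s,t]+\sum_{i\in\sL}A_{ji}U_i(s,t]\Big|&\le V(s,t],\label{e:Y}\\
\big|F_j(t,v)-Y_j(t)-G_j(t,v]\big|&\le V(t,v].\label{e:F}
\end{align}

\subsection{Proof of the Lower Bound in Theorem \ref{t:main}}

Since $\Lambda_j(T)=O(\log N)$, I need only consider policies with cost at most $\log^2N$. The following three results concern such policies, with $T\le\bar T$.

\begin{lemma}[Good policies track the fluid solution]\label{l:track}
For every $i$, $\av{|\hat X_i-Nx_i^*|}=O(\sqrt N\log N)$. Reprieves have rate $O(N^{-1}\log^2N)$, and $V$ has rate $O(N^{-1/2}\log N)$.
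\end{lemma}

\begin{proposition}[Low forecasts force rejections]\label{p:tail}
For each $j\in\sJ_+$ there is a process $\omega$ with values in $[0,1]$ that vanishes when $Z_j<0$ and satisfies $\av{1-\omega}=O(N^{-1/5})$ and
\[
\av{\omega\ind{Z_j=K_j-l}}\le C\rho_j^{\,l}(N\beta+1/N)\qquad\text{for }0\le l\le K_j.
\]
\end{proposition}

\begin{proposition}[Lower-bounded cost]\label{p:lower}
The cost of the policy is at least
\[
\sum_{j\in\sJ}\alpha_j\Big(\Lambda_j(T)+\av{Y_j\ind{\Delta_j\ge K_j}}-Cp_j(T)\Big)-o(1).
\]
\end{proposition}

Proposition \ref{p:tail} says that a policy with few rejections keeps $Z_j$ above $K_j-O(1)$. Since $Z_j\approx Y_j+\Delta_j$, it must then keep about $(K_j-\Delta_j)^+$ units idle. Proposition \ref{p:lower} makes this precise and gives the lower bound in Theorem \ref{t:main} for $T\le\bar T$. For longer windows, the bound follows from \eqref{e:long} and $\cC^N_W\ge0$.

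\section{Bounding Cost from Above}

\subsection{Algorithm}

The Forecast and Balance (FAB) algorithm has one parameter, a fixed integer $m\ge0$. Put $k_j=K_j+m$ for binding resources and $k_j=0$ for slack ones.

The algorithm keeps a \emph{ledger} in which every $\sH$ job is admitted. If the real system has no room for an $\sH$ job, then the job is lost, but it stays in the ledger for an exponential duration drawn by the controller.\footnote{This randomization is inessential. The ledger regenerates, so the average revenue converges almost surely to a constant. By Fubini's theorem and uniform integrability, almost every fixed sequence of draws gives a deterministic policy with the same reward.} In this section, and in the proofs of its results, $X$, $\hat X$, $Y$, $F$, $Z$ and $V$ refer to the ledger. In particular, $Y_j$ can be negative. Define the \emph{spare capacity} $\sigma$ and its coordinates $\xi$ in the optimal basis by
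\[
\sigma_j=\min\{Y_j,\ Z_j-k_j\}\quad(j\in\sJ),\qquad \xi=B^{-1}\sigma.
\]

\begin{quote}
\textbf{Algorithm: Forecast and Balance (FAB).}
\begin{enumerate}
\item Accept each $\sH$ job if there is room, and enter it in the ledger in any case.
\item Reject each $\sO$ job.
\item Accept a job of type $i\in\sL$ at time $t$ if and only if the ledger, before the admission, passes both of these tests.

\emph{Safety:} each resource $j$ used by $i$ has $Z_j(t)\ge k_j+1$ and $F_j(t,v)\ge1$ for all $v\in[t,t+T]$.

\emph{Balance:} $\xi_i(t)\ge0$.
\end{enumerate}
\end{quote}

The real jobs are a subset of the ledger jobs, so the policy is feasible. By Little's law, the ledger holds $N\beta_i/\mu_i$ lost type-$i$ jobs on average. Lemma \ref{l:cost} therefore gives
\begin{equation}\label{e:ledger}
\cR^N_{\rm fluid}-\cR^N_{\rm FAB}\le\sum_{j\in\sJ}\alpha_j\av{Y_j}+C_0N\beta,
\end{equation}
where $\beta$ is the rate of real rejections of $\sH$ jobs and $C_0$ does not depend on $m$. Other constants in this section may depend on $m$.

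\subsection{System Dynamics}

FAB never looks at the duration of a job before accepting it. So, without changing the law of the system, I may attach an independent duration to every arrival. The ledger head counts of the $\sH$ types are then independent $M/M/\infty$ queues. Section \ref{s:dyn} applies to the ledger, which makes no mistakes.

\begin{lemma}[FAB tracks the fluid solution]\label{l:apriori}
There is a time $t_0(N)$ such that, for each $t\ge t_0(N)$, the following holds except with negligible probability, uniformly in $t$. For all $s\in[t-2N,t+T]$, each of $X(s)-Nx^*$, $\hat X(s)-Nx^*$ and $\xi(s)$ is $O(N^{2/3})$, and every forecast $F_j(s,v)$ of a slack resource is at least $cN$.
\end{lemma}

\subsection{Proof of the Upper Bound in Theorem \ref{t:main}}

\begin{proposition}[Upper-bounded rejection rate]\label{p:rej}
FAB satisfies $N\beta\le\sum_{j\in\sJ_+}h_j\rho_j^m+o(1)$.
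\end{proposition}

\begin{proposition}[Upper-bounded idleness]\label{p:idle}
FAB satisfies $\av{Y_j}\le\Lambda_j(T)+O(1)$ for every $j\in\sJ$. In the two-class model, if $p(T)\to0$, then $\av Y\le\gamma+\Lambda(T)+o(1)$.
\end{proposition}

With $m=0$, these results and \eqref{e:ledger} give the upper bound in Theorem \ref{t:main} for $T\le\bar T$. A controller with a longer window can use only its first $\bar T$ ticks, and then has cost $O(1)$ by \eqref{e:long}. This completes the proof of Theorem \ref{t:main}.

\section{Evaluating the Volatility Cost}

This section treats the two-class model. An offline controller knows the service times, so it can influence when jobs depart, and Lemma \ref{l:embed} no longer applies. I will show that this power is asymptotically worthless. The reason is that any schedule can be replaced by one with no more idleness that needs very little information about the distant future.

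\subsection{Algorithm}

Fix a constant $\ell$, and cut time into blocks $(b\ell,(b+1)\ell]$, for $b=0,1,\dots$. Given a feasible schedule $\pi$, call a block \emph{exceptional} if, during it, $\pi$ rejects an $H$ job or begins a job that lasts at most $\ell$ ticks. Call the other blocks \emph{regular}. The \emph{message} of a regular block is the number of $L$ jobs that $\pi$ accepts in it. The message of an exceptional block is the binary word that lists all of $\pi$'s decisions in it.

The following policy is defined for any sequence of messages, whether or not it comes from a schedule. Here $X^{\rm old}(v)$ is the number of the policy's own jobs that began before the current block and are in service at time $v$.

\begin{quote}
\textbf{Algorithm: Decoder.} In block $b$, act as follows.
\begin{enumerate}
\item If the message is a word, follow it. Reject when there is no room or the word is exhausted.
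\item If the message is a number $n$, accept $H$ jobs whenever there is room. Accept an $L$ job at time $t$, as the $k$th of the block, if and only if $k\le n$ and
\[
X^{\rm old}(v)+\cA_H(b\ell,v]+k\le N\quad\text{for all }v\in[t,(b+1)\ell].
\]
\end{enumerate}
\end{quote}

\subsection{System Dynamics}

\begin{lemma}[Decoding does not add idleness]\label{l:decode}
Given the messages of $\pi$, the decoder accepts the same number of jobs of each type in each block as $\pi$. It begins the $k$th job of each type no later than $\pi$ does. Hence its cumulative idleness never exceeds that of $\pi$.
\end{lemma}

For a \emph{fixed} message sequence, the decoder never looks beyond the current block. So at the start of each block, its jobs have independent exponential residual lifetimes.

\subsection{Proof of Theorem \ref{t:two}}

\begin{proposition}[Lower-bounded volatility cost]\label{p:off}
$\liminf_{N\to\infty}\cC^N_\infty\ge r_L\mu\gamma$.
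\end{proposition}

The proof shows that the chance of beating average idleness $\gamma$ in a block is exponentially small in $\ell$, while a typical message carries only $O(\log\ell)$ bits.

To deduce Theorem \ref{t:two}, first suppose that $T\le\bar T$ and $p(T)\to0$. For the upper bound, combine \eqref{e:ledger} with Propositions \ref{p:rej} and \ref{p:idle}, and let $N\to\infty$ and then $m\to\infty$. For the lower bound, define
\begin{equation}\label{e:QMt}
Q(t)=\sup_{s\le t}\big(G(s,t]-\cA_L(s,t]\big),\qquad M(t)=\sup_{v\ge t}\big(-G(t,v]\big).
\end{equation}
These are maxima of independent simple random walks with negative drift, so they have the law \eqref{e:QM}. Let $Q_l(t)$ and $M_l(t)$ restrict the suprema to times within $l$ ticks of $t$. If $V(t-l,t+l]=0$, then \eqref{e:Y} and $Y\ge0$ give $Y(t)\ge\max\{Q_l(t),M_l(t)\}$. By Lemma \ref{l:track}, the event that $V(t-l,t+l]>0$ or $\Delta(t)<K$ has average probability $o(1)$. The Cauchy--Schwarz inequality then gives
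\[
\av{Y\ind{\Delta\ge K}}\ge\E\max\{Q_l,M_l\}-o(1).
\]
Apply Proposition \ref{p:lower} and let $l\to\infty$.

Now suppose that $T>\bar T$. Then $\cC^N_\infty\le\cC^N_W\le\cC^N_{\bar T/N}$. The right side tends to $r_L\mu\gamma$, by \eqref{e:long} and the case just proved. Proposition \ref{p:off} gives the same limit for the left side, and $\Lambda(T)\to0$. A general sequence splits into these two cases.

\section{Conclusion}

Below the threshold, the value of lookahead is linear to first order. Each additional tick frees $u_j-h_j$ units of every resource whose reserve is not yet covered. Above the threshold, only a bounded cost remains. In the two-class model, that cost is asymptotically the cost of variability $r_L\mu\gamma$, so a window just beyond the threshold is as good as complete foresight.

I have not identified the $O(1)$ term of Theorem \ref{t:main} for general networks, or for two-class windows whose shortfall probability stays away from zero. The results also do not cover degenerate fluid programs.

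\section*{Appendix: Proofs}

\begin{proof}[Proof of Lemma \ref{l:cost}]
The quantity $|(\mu_i/N)\int_0^tX_i(s)\,ds-U_i(t)|$ is at most
\[
\max_{k\le\cA_i(t)}\Big|\sum_{l\le k}(S_i(l)-1)\Big|+N\max_jq_j\cdot\max_{k\le\cA_i(t)}S_i(k).
\]
This bound does not depend on the policy, and its mean is $o(t)$. Write $r_i=(A^\top\alpha)_i/\mu_i+\varepsilon_i$, where $\varepsilon_i$ equals $\delta_i$, $0$ and $-\delta_i$ on $\sH$, $\sL$ and $\sO$. The expected hourly revenue, $N\sum_ir_i\E U_i(t)/t$, is then
\[
\sum_j\alpha_j\Big(Nq_j-\frac1t\E\int_0^tY_j(s)\,ds\Big)+N\sum_{i\in\sH}\delta_i\lambda_i-\frac Nt\sum_{i\in\sH\cup\sO}\delta_i\E E_i(t)+o(1).
\]
By duality, $\cR^N_{\rm fluid}=N(\alpha\cdot q+\sum_{i\in\sH}\delta_i\lambda_i)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:embed}]
This is the standard Poisson embedding \citep[see][]{Bremaud1996}. Shift the arrivals and long completions $T$ ticks earlier. In the controller's filtration, they then have intensities $\lambda_i$ and $\mu_i\hat X_i(t-)/N$, and no common jumps. Give each long completion an independent height, uniform below its intensity. Fill the region above the intensity with points of an independent Poisson measure, taking $\hat X_i=0$ at negative times. The resulting measures and the arrival processes have deterministic compensators and no common jumps. By Watanabe's characterization, they are independent Poisson processes whose future increments are independent of the past.
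\end{proof}

\begin{proof}[Proof of Lemma \ref{l:track}]
Lemma \ref{l:cost} shows that $N\beta$ and $\av{Y_j}$, for $j\in\sJ$, are $O(\log^2N)$. The accepted type-$i$ jobs use an initial segment of the sequence $S_i$, of length at most $\cA_i(t)$. So short jobs have rate $O(T/N)$, which gives the bound on reprieves. Counting the completions in the window gives $\av{X_i-\hat X_i}\le\lambda_iT$.

For $i\in\sH$, put $a=\cA_i(t,t+T]$ and $n=\hat X_i(t)+a-Nx_i^*$. The process $n$ steps up with intensity $\lambda_i$. It steps down with intensity $\mu_i\hat X_i/N=\lambda_i+\mu_i(n-a)/N$, and also at each type-$i$ reprieve. A reprieve raises $n^2$ by $1-2n\le1+2Nx_i^*$. The long-run drift of $n^2$ is zero, so
\[
\frac{2\mu_i}N\av{n(n-a)}\le O(1)+O(N)\cdot O(N^{-1}\log^2N).
\]
Since $2n(n-a)\ge n^2-a^2$, we get $\av{n^2}=O(N\log^2N)$. This proves the first claim for $\sH$.

For $i\in\sO$, Little's law gives $\av{X_i}=N\beta_i/\mu_i=O(\log^2N)$. The claim for $\sL$ follows by inverting $B$ in the equations $Y_j=-\sum_iA_{ji}(X_i-Nx_i^*)$, $j\in\sJ$. Finally, the irregular points of $\cN_i$ have rate $(\mu_i/N)\av{|\hat X_i-Nx_i^*|}$.
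\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tail}]
Drop the subscript $j$, and put $\ell=\log^2N$. Call time $t$ \emph{clean} if $\hat X_i(t)\le Nx_i^*+N^{3/4}$ for all $i$, and the next $\lceil\log^4N\rceil$ durations of each $\sH$ type are long. The controller knows at time $t$ whether $t$ is clean. If the second condition fails for type $i$, then the next $\log^5N$ ticks contain either a reprieve or fewer than $\lceil\log^4N\rceil$ type-$i$ arrivals. So Lemma \ref{l:track} and Markov's inequality show that the average probability of not being clean is $O(N^{-1/5})$.

If $t$ is not clean, put $\zeta_t=t$. Otherwise let $\zeta_t$ be the first time $s\ge t$ at which
\begin{enumerate}
\item[(a)] $Z(s)<0$, or
\item[(b)] an $\sH$ job has been rejected in $(t,s]$, or
\item[(c)] more than $\log^4N$ jobs arrive in $(t,s+T]$.
\end{enumerate}
This is a stopping time. Between $t$ and $\zeta_t$ there is no reprieve, and the upward intensity $\hat u$ of $Z$ is at most $u+O(N^{-1/4})$.

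Let $\psi(t)=\E[e^{-(\zeta_t-t)/\ell};\ t\text{ clean}]$. Case (c) contributes a negligible amount to $\psi(t)$, since it is negligibly likely to occur within $\log^{3.5}N$ ticks. In the other cases an $\sH$ job is rejected in $(t,\zeta_t+T]$. Indeed, if (a) held without (c) and without such a rejection, then every $\sH$ arrival in $(\zeta_t,\zeta_t+T]$ would be accepted and long. That would force $Y(\zeta_t+T)\le Z(\zeta_t)<0$. Hence, up to a negligible term, $\psi(t)$ is at most $e^{T/\ell}\E\sum_ve^{-(v-t)/\ell}$, where the sum runs over the $\sH$ rejection times $v>t$. Averaging over $t$ gives
\begin{equation}\label{e:psi}
\av\psi\le2\ell(\beta+N^{-2}).
\end{equation}

Now fix $k\in\{0,\dots,K\}$, and define
\[
\varrho=\rho\,(1-1/\log N),\qquad g(z)=(\varrho^{z+1}-\varrho^{k+1})^+\quad(z\ge-1).
\]
The function $g$ is nonincreasing and takes values in $[0,1]$. For $0\le z<k$, the first two kinds of step give $g(Z)$ the drift
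\[
\varrho^{z+1}(1-\varrho)(h/\varrho-\hat u)\ge c\varrho^{z+1}/\log N\ge g(z)/\ell.
\]
At $z=k$ the drift is $h(1-\varrho)\varrho^k$ and $g(k)=0$. For $z>k$ both the drift and $g$ vanish. Acceptances of jobs outside $\sH$ can only raise $g(Z)$. Apply Dynkin's formula to $e^{-(s-t)/\ell}g(Z(s))$ on $[t,\zeta_t]$, omitting the jump caused by any reprieve at $\zeta_t$. Since $0\le g\le1$, we obtain
\begin{equation}\label{e:dynkin}
h(1-\varrho)\varrho^k\,\E\int_t^{\zeta_t}e^{-(s-t)/\ell}\ind{Z(s)=k}\,ds\le\psi(t).
\end{equation}

Define $\omega(s)=\ell^{-1}\int_0^se^{-(s-t)/\ell}\ind{\zeta_t>s}\,dt$. It lies in $[0,1]$ and vanishes when $Z(s)<0$. By Fubini's theorem, $\av{1-\omega}$ is the average over $t$ of $\E e^{-(\zeta_t-t)/\ell}$. This equals $\av\psi$ plus the average probability of not being clean, so it is $O(N^{-1/5})$. Averaging \eqref{e:dynkin} over $t$ and using \eqref{e:psi} gives
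\[
\av{\omega\ind{Z=k}}\le C\varrho^{-k}(\beta+N^{-2}).
\]
Since $K=O(\log N)$, we have $\varrho^{-k}\le C\rho^{-k}\le CN\rho^{K-k}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Resources with $h_j=0$ have $\Lambda_j=0$ and need no argument. Fix $j\in\sJ_+$ and drop the subscript. By \eqref{e:F}, $K-\Delta\le Y+(K-Z)^++V(t,t+T]$. So for every integer $m\ge0$,
\[
(K-\Delta)^+\le(Y+m)\ind{\Delta<K}+\omega\,(K-m-Z)^++V(t,t+T]+(1-\omega)(K-\Delta)^+.
\]
The third term has average $o(1)$, by Lemma \ref{l:track}. So does the fourth, by Cauchy--Schwarz and Proposition \ref{p:tail}. The same proposition bounds the average of the second term by $C\rho^m(N\beta+1/N)$. Thus
\[
\av Y\ge\Lambda(T)+\av{Y\ind{\Delta\ge K}}-m\,p(T)-C\rho^mN\beta-o(1).
\]
Choose the constant $m$ so large that $C\sum_j\alpha_j\rho_j^m\le\min_{i\in\sH\cup\sO}\delta_i$. Multiply by $\alpha_j$ and sum over $j$. The cost of mistakes in Lemma \ref{l:cost} absorbs the terms in $N\beta$.
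\end{proof}

\begin{proof}[Proof of Lemma \ref{l:apriori}]
Put $L=N\log^2N$. For large $t$, Poisson tail bounds and a union bound give the following, except with negligible probability.
\begin{enumerate}
\item[(a)] $|X_i-Nx_i^*|\le N^{2/3}$ throughout $[t-4L,t+L]$, for $i\in\sH$.
\item[(b)] Every job that arrived before $t-3L$ has left by $t-2L$.
\item[(c)] Each interval of length $T+1$ in $[t-3L,t+L]$ contains $O(\log^2N)$ arrivals and completions.
\end{enumerate}
For (c), note that the head counts are $O(N)$, by (a) and the safety test. So long completions are points of $\cN_i$ below a constant height, and short completions are bounded by recent arrivals.

On $[t-3L,t+T]$, fact (c) puts $\hat X_i$ within $O(\log^2N)$ of $X_i$. It also puts $\sigma_j$ and all forecasts of resource $j$ within $O(\log^2N)$ of $Y_j$. With (a), this gives
\[
\xi_i=Nx_i^*-X_i+O(N^{2/3})\qquad(i\in\sL).
\]
The balance test therefore admits type $i$ only when $X_i\le Nx_i^*+CN^{2/3}$. By (b), an upper bound of this form holds for all $i$ throughout $[t-2L,t+T]$. On that interval, slack resources have forecasts of at least $cN$. Also, each binding resource $j$ used by $i\in\sL$ has $Y_j\ge Nx_i^*-X_i-CN^{2/3}$. So for a suitable $C'$, type $i$ passes both tests whenever $X_i\le Nx_i^*-C'N^{2/3}$.

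On $[t-L,t+T]$, the long type-$i$ completions are points of $\cN_i$ below height $(\lambda_i+\mu_ix_i^*)/2<\lambda_i$. Short jobs arrive at rate $O(T/N)$. So, except with negligible probability, in every subinterval $(s,s']$ the type-$i$ arrivals exceed the type-$i$ completions by at least $c(s'-s)-N^{2/3}$.

Take $s'\ge t-2N$. The head count cannot stay at or below $Nx_i^*-C'N^{2/3}$ throughout $[t-L,s']$, as it would then grow by order $L\gg N$. Starting from the last time it exceeded that level, we get $X_i(s')\ge Nx_i^*-(C'+2)N^{2/3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rej}]
A real rejection of an $\sH$ job at time $v>T$ leaves $Y_j(v)<0$ in the ledger, for some resource $j$ that the job uses. No $\sL$ job using $j$ can have been accepted in $(v-T,v)$, because the safety test of the last such job would guarantee $Y_j(v)\ge0$. Hence $Z_j(v-T)\le Y_j(v)<0$. So the arrival entered the window at a moment when $Z_j\le0$, and
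\[
\beta\le\sum_j\sum_{i\in\sH}A_{ji}\lambda_i\av{\ind{Z_j\le0}}.
\]
Slack resources contribute a negligible amount, by Lemma \ref{l:apriori}.

For $j\in\sJ_+$, put $f(z)=\av{\ind{Z_j\le z}}$. For $0\le z<k_j$, the process $(z+1-Z_j)^+$ has zero long-run drift. Acceptances of $\sL$ jobs do not raise it, since they leave $Z_j\ge k_j$. Neither do reprieves. Each completion entering the window lowers it by one when $Z_j\le z$, and each $\sH$ arrival entering the window raises it by one when $Z_j\le z+1$. Lemma \ref{l:apriori} gives
\[
(u_j-CN^{-1/3})f(z)\le h_jf(z+1)+\varepsilon_N,
\]
where $\varepsilon_N$ is negligible. Iterating from $f(k_j)\le1$ yields $f(0)\le(1+o(1))\rho_j^{k_j}+O(\varepsilon_N)$. Finally, $\rho_j^{k_j}\le\rho_j^m/N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:idle}]
Fix $t\ge t_0(N)$. Let $V^\circ$ count the arrivals with short durations, together with the points of each $\cN_i$ within $CN^{-1/3}$ of height $\mu_ix_i^*$. It is a finite sum of Poisson processes with rates $O(N^{-1/3})$. On the event of Lemma \ref{l:apriori}, we have $V(s,v]\le V^\circ(s-T,v]$ for $t-N\le s\le v\le t+T$.

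Let $\tilde P$ range over the centered versions of the Poisson processes $\cA_i(\cdot)$, $P_i(\cdot)$, $\cA_i(\cdot+T)$ and $P_i(\cdot+T)$. For a small constant $\eta>0$, put
\[
\Gamma=1+\max_{\tilde P}\sup_{s\in\mathbb R}\big(|\tilde P(s)-\tilde P(t)|-\eta|s-t|\big)+\sup_{s\le t}\big(V^\circ(s-T,t+T]-\eta(t-s)\big).
\]
By the exponential maximal inequality, $\Gamma$ has an exponential tail, uniformly in $N$, $T$ and $t$. I work on the event that Lemma \ref{l:apriori} holds and $\Gamma\le\log^2N$. Its complement contributes $o(1)$ to any upper bound on $\E Y_j(t)$, since $Y_j\le Nq_j$. Put $\Gamma_s=\Gamma+\eta(t-s)$. The constants multiplying $\Gamma_s$ below do not depend on $\eta$.

\emph{Two estimates.} Let $t-N\le s\le s'\le t$ and $j\in\sJ$. By \eqref{e:F},
\begin{equation}\label{e:sigma}
\sigma_j(s)=Y_j(s)-(k_j-\Delta_j(s))^++O(\Gamma_s).
\end{equation}
The drifts cancel in $\Delta_j(s')-\Delta_j(s)=G_j(s+T,s'+T]-G_j(s,s']$, so this difference is $O(\Gamma_s)$. Also, $u_j-h_j=\sum_{i\in\sL}B_{ji}\mu_ix_i^*$. Combining \eqref{e:Y} with \eqref{e:sigma} and applying $B^{-1}$ gives
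\begin{equation}\label{e:xi}
\xi_i(s')-\xi_i(s)=\mu_ix_i^*(s'-s)-U_i(s,s']+O(\Gamma_s).
\end{equation}
For $v\in[s,s+T]$, we have $G_j(s,v]\ge(u_j-h_j-C\eta)(v-s)-C\Gamma_s$. So if $\eta$ is small, \eqref{e:F} gives
\begin{equation}\label{e:dip}
F_j(s,v)\ge Y_j(s)-C\Gamma_s.
\end{equation}

\emph{Lower bound on $\xi$.} Let $s'\in[t-N/2,t]$ and $i\in\sL$. Some type-$i$ job is accepted in $[t-N,s']$. Otherwise \eqref{e:xi} would make $\xi_i$ grow by order $N$, contradicting Lemma \ref{l:apriori}. At the last such time $s$, the balance test gives $\xi_i(s)\ge-C$. So \eqref{e:xi} gives, for small $\eta$,
\begin{equation}\label{e:xilow}
\xi_i(s')\ge(\mu_ix_i^*-C\eta)(s'-s)-C\Gamma_{s'}\ge-C\Gamma_{s'}.
\end{equation}

\emph{Upper bound on $\xi$.} Similarly, since $\lambda_i>\mu_ix_i^*$, some type-$i$ job is rejected in $[t-N/2,t]$. Let $s$ be the last such time. Either $\xi_i(s)<0$, or the safety test fails for a binding resource $j$ with $B_{ji}=1$. In the second case, $\sigma_j(s)\le C\Gamma_s$ by \eqref{e:dip}. Since $B$ is nonnegative, \eqref{e:xilow} then gives
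\[
\xi_i(s)=\sigma_j(s)-\sum_{i'\ne i}B_{ji'}\xi_{i'}(s)\le C\Gamma_s.
\]
This upper bound holds in the first case too. After $s$, every type-$i$ job is accepted. So for small $\eta$,
\[
-C\Gamma\le\xi_i(t)\le C\Gamma_s-(\lambda_i-\mu_ix_i^*)(t-s)\le C\Gamma-c(t-s).
\]
Thus $|\xi_i(t)|\le C\Gamma$ and $t-s\le C\Gamma$. Now \eqref{e:sigma} gives $Y_j(t)\le(k_j-\Delta_j(t))^++C\Gamma$. Taking expectations proves the first claim.

\emph{The two-class model.} Here $\xi=\sigma$, so the safety test implies the balance test. The safety test therefore fails at the last rejection time $s$. By \eqref{e:F},
\[
Y(s)\le\max\{M(s),\ k-\Delta(s)\}+V(s,s+T],
\]
with $M$ as in \eqref{e:QMt}. By \eqref{e:Y}, $Y(t)\le Y(s)+G(s,t]-\cA_L(s,t]+V(s,t]$.

For $v\ge s$, the quantity $-G(s,v]+G(s,t]-\cA_L(s,t]$ is at most $Q(t)$ if $v\le t$, and at most $M(t)$ if $v>t$. Further,
\[
-\Delta(s)+G(s,t]-\cA_L(s,t]\le-\Delta(t)+Q',\quad\text{where }Q'=\sup_{s'\le t}\big(G(s'+T,t+T]-\cA_L(s',t]\big).
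\]
The variable $Q'$ has the law of $Q$, because $G$ and $\cA_L$ are independent. Since $t-s\le C\log^2N$,
\[
Y(t)\le\max\{Q(t),\ M(t),\ k-\Delta(t)+Q'\}+2V^\circ(t-C\log^2N-T,\ t+T].
\]
The last term has mean $o(1)$. The maximum has mean at most
\[
\gamma+\Lambda(T)+\E\big[(m+Q')\ind{\Delta(t)<K+m+Q'}\big].
\]
To bound this, note that for each fixed integer $l$,
\begin{equation}\label{e:atom}
\sup_{T\ge0}\Pr(G(T)=K+l)\to0.
\end{equation}
For $T\le\sqrt K$ this follows from Markov's inequality. For larger $T$ it follows because the atoms of a Poisson variable of mean $\mu T$ are $O(T^{-1/2})$. So $p(T)\to0$ implies $\Pr(\Delta(t)<K+m+Q')\to0$, and Cauchy--Schwarz finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:decode}]
Use induction on blocks. By the inductive hypothesis, both schedules enter the block having begun the same jobs, with the decoder beginning each no later. Hence the decoder's $X^{\rm old}(v)$ is at most that of $\pi$ throughout the block. In an exceptional block, the decoder can therefore copy every decision of $\pi$.

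In a regular block, $\pi$ accepts all $H$ jobs and $n$ type-$L$ jobs, at times $t_1<\dots<t_n$, and none of these jobs ends within the block. The feasibility of $\pi$ implies that the decoder satisfies
\[
X^{\rm old}(v)+\cA_H(b\ell,v]+k\le N\quad\text{for all }v\in[t_k,(b+1)\ell]\text{ and }0\le k\le n,
\]
where $t_0=b\ell$. By induction on $k$, the decoder makes its $k$th $L$ acceptance by time $t_k$. It also has room for every $H$ job. Before its first $L$ acceptance this follows from the case $k=0$, and afterward it follows from its most recent test.

Finally, starting a job earlier cannot reduce the service it has received by a given time. So the decoder has at least as much cumulative busy time as $\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:off}]
Fix a small $\varepsilon>0$.

\emph{A bound for one block.} Consider three counting processes $D$, $\cA_H$ and $\cA_L$ on an interval. Define $Q(t)$ and $M(t)$ as in \eqref{e:QMt}, but with $D-\cA_H$ in place of $G$ and with the suprema restricted to the interval. Let $\Psi$ be the integral of $\max\{Q(t),M(t)\}$ over the interval.

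Suppose that the three processes are independent and Poisson, with rates $\mu$, $\lambda_H$ and $\lambda_L$. By monotone convergence, there is an interval length $\ell_0$ for which $\E\Psi\ge(\gamma-\varepsilon/2)\ell_0$. The functional $\Psi$ is nonnegative and superadditive over subintervals. So a Chernoff bound gives a constant $\kappa=\kappa(\varepsilon)>0$ such that, for every length $\ell$ that is a multiple of $\ell_0$,
\begin{equation}\label{e:chern}
\Pr\big(\Psi<(\gamma-\varepsilon)\ell\big)\le e^{-\kappa\ell}.
\end{equation}

Now run the decoder on a fixed message sequence, with such a block length $\ell$. In block $b$, let $D$ count the completions of the jobs begun before the block. Call the block \emph{lucky} if either
\begin{itemize}
\item $Y(b\ell)\le\sqrt N$ and $\Psi<(\gamma-\varepsilon)\ell$, or
\item $Y(b\ell)>\sqrt N$ and more than $\sqrt N-\gamma$ jobs arrive in the block.
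\end{itemize}
Given the history up to $b\ell$, the process $D$ consists of $N-Y(b\ell)$ independent exponential times of rate $\mu/N$, independent of the coming arrivals. When $Y(b\ell)\le\sqrt N$, its restriction to the block is within total variation distance $o(1)$ of a Poisson process of rate $\mu$. So for large $N$, \eqref{e:chern} shows that each block is lucky with conditional probability at most $2e^{-\kappa\ell}$. If $\nu_n(a)$ is the number of lucky blocks among the first $n$ under messages $a=(a_0,\dots,a_{n-1})$, then $\E e^{\kappa\ell\nu_n(a)}\le3^n$.

\emph{A bound for all messages at once.} Give the number $k\ge0$ the weight $w=1/(2(k+1)(k+2))$, and give each word of length $d\ge0$ the weight $w=2^{-2d-2}$. These weights sum to one. Hence
\[
\E\sum_a e^{\kappa\ell\nu_n(a)}\prod_{b<n}w(a_b)\le3^n.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely, for all large $n$ and \emph{all} $a$,
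\begin{equation}\label{e:kraft}
\kappa\ell\,\nu_n(a)\le n\log4+\sum_{b<n}\log\frac1{w(a_b)}.
\end{equation}

\emph{Application to an offline policy.} Let $\pi$ be any offline policy, and put
\[
c_n=\frac1{n\ell}\Big(r_L\mu\int_0^{n\ell}Y^\pi(s)\,ds+(r_H-r_L)NE_H(n\ell)\Big).
\]
Fix a typical sample path, and let $a$ be the messages of $\pi$ on that path. Consider large $n$ with $c_n\le r_L\mu\gamma$. At most $Cn\ell/N$ of the first $n$ blocks contain an $H$ rejection. The law of large numbers for the service sequences shows that at most $Cn\ell^2/N$ of them contain the start of a job lasting at most $\ell$ ticks. So the fraction of exceptional blocks is at most $C\ell^2/N$.

Let $d_b$ be the number of arrivals in block $b$. These are independent Poisson variables with mean $(\lambda_H+\lambda_L)\ell$. A regular block has $\log(1/w(a_b))\le\log(2(d_b+2)^2)$, and an exceptional block has $\log(1/w(a_b))\le2d_b+2$. Apply Jensen's inequality to the regular blocks and Cauchy--Schwarz to the exceptional ones. The law of large numbers and \eqref{e:kraft} then give
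\[
\frac{\nu_n(a)}n\le\frac{C\log\ell+C\ell^2/\sqrt N}{\kappa\ell}.
\]
Choose $\ell$ and then $N$ so large that this bound and $C\ell^2/N$ are both at most $\varepsilon$.

In a regular block, Lemma \ref{l:decode} shows that the decoder accepts all $H$ jobs and completes no new job. Its idleness thus has increments $D-\cA_H-U_L$. Since the idleness is nonnegative and $U_L$ grows no faster than $\cA_L$, it is at least $\max\{Q(t),M(t)\}$ throughout the block. So in a regular block that is not lucky, the decoder accumulates idleness of at least $(\gamma-\varepsilon)\ell$. This is clear from the definition of luck when $Y(b\ell)>\sqrt N$, and it follows from $\Psi\ge(\gamma-\varepsilon)\ell$ otherwise.

Lemma \ref{l:decode} now gives $c_n\ge r_L\mu(\gamma-\varepsilon)(1-2\varepsilon)$. This inequality is trivial when $c_n>r_L\mu\gamma$, so it holds almost surely for all large $n$. By Fatou's lemma and Lemma \ref{l:cost}, the same bound holds for the cost of $\pi$. The choices of $\ell$ and $N$ did not depend on $\pi$, and $\varepsilon$ was arbitrary.
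\end{proof}

\begin{proof}[Proof of Corollary \ref{c:first}]
We have $|\Lambda_j(T)-(K_j-(u_j-h_j)T)^+|\le\sqrt{(u_j+h_j)T}$, so Theorem \ref{t:main} gives the limit. If $\theta=\theta^*$, the central limit theorem makes $\Lambda_j=\Theta(\sqrt{\log N})$ for each $j$ that attains the maximum in $\theta^*$. For the other $j$, and for all $j$ when $\theta>\theta^*$, a Chernoff bound gives $\Lambda_j\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:second}]
Fix $j\in\sJ_+$ and $y$, and drop the subscript. Put $a=u-h$, $v=u+h$ and $T=T(y)$. Then $x=(aT-K)/\sqrt{vT}$ satisfies
\[
x^2=\log K-2\log\log K+2y+o(1).
\]
Cram\'er's moderate deviation theorem \citep[Section XVI.7]{Feller1971} shows that the ratio of $\Pr(G(T)<aT-z\sqrt{vT})$ to the standard normal tail at $z$ tends to one, uniformly for $0\le z\le T^{1/7}$. (The increment of $G$ over the fractional part of $T$ does not affect this limit.) Larger $z$ contribute $o(1)$ to the following integral, by a Chernoff bound. Hence
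\begin{align}
\Lambda(T(y))&=\sqrt{vT}\int_x^\infty\Pr\big(G(T)<aT-z\sqrt{vT}\big)\,dz\nonumber\\
&=(1+o(1))\sqrt{vT}\,\frac{e^{-x^2/2}}{\sqrt{2\pi}\,x^2}\ \longrightarrow\ \sqrt{\frac v{2\pi a}}\,e^{-y}.\label{e:crit}
\end{align}
Moreover, $\Lambda(T')\le\Lambda(T)+h/a$ whenever $T'\ge T$, because the largest future drop of $G$ has mean $h/a$. So $\Lambda(NW_N)$ is bounded if and only if $NW_N\ge T(y)$ for some fixed $y$ and all large $N$. Now apply Theorem \ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:third}]
It suffices to prove the first claim along sequences for which $\Lambda(NW_N)$ either tends to infinity or stays bounded. Theorem \ref{t:main} handles the former. For the latter, \eqref{e:atom} gives $\Lambda\ge l\,(p-o(1))$ for every fixed $l$. So $p\to0$, and Theorem \ref{t:two} applies. The other two claims follow from Theorem \ref{t:two}, using \eqref{e:crit} and a Chernoff bound respectively.
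\end{proof}

\end{document}
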